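\documentclass{siamart171218}
\usepackage{amsfonts,amssymb}
\newsiamremark{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}

\title{Deadlock-free decentralized formation control for a Cucker-Smale model with a safety distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct decentralized feedback laws which steer any number of second-order agents of positive size to any prescribed pattern, however densely packed, without collisions or deadlock, in any dimension $d\ge2$. Each agent follows two pre-assigned neighbours and repels the agents within a range arbitrarily close to the safety distance. The key ingredient is a one-sided spring along a fixed direction, which makes every jammed configuration unstable. A smooth, memoryless, communication-free law reaches the pattern from almost every collision-free initial state. If nearby agents also hold a periodically refreshed sign, the pattern is reached from every such state, in time polynomial in the number of agents and the other data. Both results extend to every connected graph when each agent sends one scalar to its neighbours.
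\end{abstract}

\begin{keywords}
Multi-agent systems, decentralized control, collision avoidance, deadlock, flocking, pattern formation.
\end{keywords}

\begin{AMS}
34H05, 93A14, 93C10, 93D15
\end{AMS}

\section{Introduction}
A swarm of vehicles which is asked to fly in formation has three tasks. Its members must agree on a velocity, keep apart from each other, and settle at prescribed relative positions. Each task has a simple decentralized solution: alignment of Cucker-Smale type \cite{cs07}, short-range repulsion \cite{CD} or singular communication \cite{CCMP}, and springs along the edges of a connected graph \cite{OPA}. These solutions do not combine well. The forces which keep the agents apart may cancel those which assemble the pattern, and the swarm then stops in a wrong configuration. This is known as a deadlock.

In this work we show how to exclude deadlocks for every pattern and every number of agents. Our starting point is the model of Choi, Kalise, Peszek and Peters \cite{CKPP}, where point agents with singular alignment are joined by a chain of springs. They prove that the pattern forms if no two agents collide asymptotically, and verify this a priori assumption for initial data close enough to the pattern. They also point to a positive safety distance, and to collision avoidance with regular weights, as desirable extensions. Agents of positive size on a line are treated in \cite{CKP}. In higher dimensions positive size creates a new obstacle, since agents can jam stably against each other. In Section \ref{example} we show that this happens already for three agents joined by linear springs.

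Let us review what is known about deadlocks. Safety filters based on barrier functions can create stable undesired equilibria \cite{RAT}, and the number of deadlock configurations grows rapidly with the number of robots \cite{GLS}. Navigation functions \cite{KR} are potentials whose undesired critical points are all unstable. For many disks, the construction in \cite{KBK} is centralized and restricts the goal positions, while the hybrid controller in \cite{AGK} allows arbitrary goals and is also centralized. Decentralized versions were developed in \cite{DLKZ,VD}; the second-order scheme in \cite{VD} uses priorities and needs room for a robot to pass between destinations. More recently, \cite{SSL} resolves conflicts through internal decision dynamics, under admissibility assumptions on the encounters, and \cite{RHBG} follows a path which is planned for the given initial condition. Fathian, Safaoui, Summers and Gans \cite{FSSG} remark that they know of no collision avoidance strategy which is distributed, needs no communication, and guarantees convergence to the formation.

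Our main results provide such a strategy. We arrange the chain in the order of the target points along a direction $e$, and we add to each spring a \emph{strut}, which resists only compression along $e$. The agents may start in any order, and the only assumption on the pattern is that it respects the safety distance strictly. With a short-range barrier and an explicit strut gain, independent of the initial data, we prove the following.
\begin{itemize}
\item A smooth memoryless feedback forms the pattern from almost every collision-free initial state (Theorem \ref{thm_smooth}). No locally Lipschitz time-invariant feedback can stabilize it from all of them.
\item If each nearby pair holds a sign, refreshed at a fixed period, the pattern forms from every collision-free initial state. The convergence is exponential, and the time constant is polynomial in the number of agents, the diameter and inverse clearance of the pattern, and the initial energy (Theorem \ref{thm_global}).
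\item Both statements hold for any prescribed connected graph, if each agent sends one real number to its neighbours.
\end{itemize}
Up to our knowledge, these are the first decentralized laws with such guarantees for arbitrarily dense patterns.

The mechanism has two parts. Since the struts exert no force orthogonal to $e$, a heavily loaded jam buckles sideways. A lightly loaded jam cannot resist the struts, so its agents are correctly ordered along $e$, and a positivity argument then shows that there is no jam at all. The comparison with the target in this last step is in the spirit of the stress matrices of tensegrity theory \cite{Con}. The passage from a potential without stable spurious equilibria to almost global convergence follows \cite{Kod,HJ,LPPSJR}, and the idea of switching to the lowest of several potentials comes from hybrid control \cite{MT}.

The paper is organized as follows. Section \ref{ps} describes the system and the feedback laws. Section \ref{apriori} contains the energy estimate, which gives collision avoidance in Section \ref{regularity} and flocking in Section \ref{flocking}. Section \ref{deadlock} is the core of the paper and rules out deadlocks. The main theorems are proved in Section \ref{formation}, and Section \ref{example} shows that they fail without the struts.

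\section{Problem description}\label{ps}
We consider $n\ge2$ agents in $\R^d$, $d\ge2$, governed by
\begin{equation}\label{main_eq}
\frac{dx_i}{dt}=v_i,\qquad \frac{dv_i}{dt}=\frac Kn\sum_{j\ne i}\psi_{ij}(r_{ij})(v_j-v_i)+Mu_i,\qquad i=1,\dots,n,
\end{equation}
where $K,M>0$, $x_{ij}:=x_i-x_j$ and $r_{ij}:=|x_{ij}|$. The safety distance is our unit of length, so the collision-free configurations form the set
\[
\Omega:=\{x\in\R^{dn}: r_{ij}>1\ \text{for all } i\neq j\}.
\]
The pattern is an arbitrary $g\in\Omega$, and we want $x_{ij}(t)\to g_{ij}:=g_i-g_j$. Fix $\ell\in(0,1]$ such that $|g_{ij}|\ge1+2\ell$ for all $i\ne j$, and a unit vector $e$ orthogonal to none of these $g_{ij}$. Set
\[
R:=1+\ell,\qquad \Gamma:=\max_{i,j}|g_{ij}|,\qquad c:=\min\Big\{1,\min_{i\ne j}|\lal g_{ij},e\ral|\Big\}.
\]
Let $\pi$ be the orthogonal projection onto $e^\perp$, and fix a unit vector $\omega\in e^\perp$. We write $\|\cdot\|$ for the Euclidean norm of a family of vectors or scalars, and $x_c,v_c$ for the average position and velocity.

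\paragraph{\textbf{Links}} The agents are joined by $n-1$ links forming a tree. The link $k$ joins $i_k$ and $j_k$, and we set
\[
y_k:=x_{i_k}-x_{j_k},\qquad z_k:=g_{i_k}-g_{j_k},\qquad \eta_k:=\lal y_k,e\ral,\qquad \zeta_k:=\lal z_k,e\ral .
\]
We orient the links so that $\zeta_k>0$; thus $c\le\zeta_k\le\Gamma$. The $y_k$ are linear coordinates for configurations modulo translations, and
\[
x_{ij}=\sum_kP_{ij}^k\,y_k,\qquad P_{ij}^k\in\{-1,0,1\},
\]
where $P^k_{ij}\neq0$ exactly when $k$ lies on the path from $i$ to $j$.

The weights $\psi_{ij}=\psi_{ji}:(1,\infty)\to[0,\infty)$ are of class $C^1$, and positive when $i$ and $j$ are linked. This covers all-to-all alignment with the weights
\begin{equation}\label{weights}
r^{-\alpha},\qquad (r-1)^{-\alpha},\qquad (1+r^2)^{-\alpha/2},\qquad \alpha\ge0,
\end{equation}
as well as alignment along the links only, for which the whole closed loop is decentralized.

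\paragraph{\textbf{The formation potential}} We take
\[
W(y):=\frac12\sum_k|\pi(y_k-z_k)|^2+V(\eta),
\]
with one of two designs, depending on a gain $A\ge0$.

\smallskip\noindent
{\bf (C)} \emph{The ordered chain.} Number the agents so that $\lal g_1,e\ral>\dots>\lal g_n,e\ral$, let the link $k$ join $k$ and $k+1$, and put
\[
V:=\sum_k\Big(\frac12(\eta_k-\zeta_k)^2+\frac A3(\zeta_k-\eta_k)_+^3\Big).
\]
{\bf (T)} \emph{An arbitrary tree}, for instance a spanning tree of a prescribed connected graph. Let $s_k:=\eta_k/\zeta_k$, let $\bar s_i$ be the average of $s_k$ over the links at agent $i$, and put
\[
V:=\sum_k\Big(\frac\theta2(s_k-1)^2+\frac A3(1-s_k)_+^3\Big)+AQ,\qquad Q:=\frac12\sum_i\sum_{k\ni i}(s_k-\bar s_i)^2,
\]
where $\theta:=\ell c^3/(48n^2)$. Since $\pa Q/\pa s_k=2s_k-\bar s_{i_k}-\bar s_{j_k}$, the forces can be computed locally once each agent $i$ sends $\bar s_i$ to its neighbours.

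\paragraph{\textbf{The feedback}} Given signs $\sigma_{ij}=-\sigma_{ji}\in\{-1,0,1\}$, we define
\[
U_\sigma(x):=W(y)+\sum_{i<j}b(r_{ij})\Big(1-\frac{\sigma_{ij}}6\lal x_{ij},\omega\ral\Big),\qquad b(r):=\frac{(R-r)_+^3}{r-1},
\]
and $u_i:=-\nabla_{x_i}U_\sigma$. A pair is \emph{in contact} if $r_{ij}<R$. Only such pairs feel the barrier $b$.

The \emph{smooth feedback} is the choice $\sigma\equiv0$. For the chain it reads
\begin{equation}\label{control}
u_i=f_{i-1}-f_i-\sum_{j\ne i}b'(r_{ij})\frac{x_{ij}}{r_{ij}},\qquad f_k:=y_k-z_k-A\lal z_k-y_k,e\ral_+^2\,e,
\end{equation}
with $f_0=f_n=0$. This is the control of \cite{CKPP} with constant spring weight, plus the struts and the barrier.

For the \emph{switched feedback}, fix a period $\tau\in(0,1]$ and an orthonormal basis whose first vector is $\omega$. For a pair in contact let $\sigma_{ij}(x)$ be the sign of the first nonzero coordinate of $x_{ij}$, and let $\sigma_{ij}(x)=0$ for other pairs. On $[m\tau,(m+1)\tau)$, $m=0,1,\dots$, we use $\sigma=\sigma(x(m\tau))$. Both members of a pair obtain this sign from their own measurements.

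Finally, we introduce the constants
\[
\Pi:=2\sqrt n\,(2n+\Gamma)+2,\qquad L:=\frac{2^{13}n^2\Pi^4}{\ell^3},\qquad \varepsilon:=\frac{\ell c^2}{20n^2\Gamma},
\]
and the gain condition
\begin{equation}\label{gain}
A\ge\frac{2L}{c^2}\quad\text{for (C)},\qquad\qquad A\ge\frac{2^8n^3\Gamma^3L}{\ell^2c^2}\quad\text{for (T)}.
\end{equation}

\begin{remark}\label{rmk_e}
One can always choose $e$ so that $c\ge1/(n^2\sqrt d)$. Indeed, for a unit vector $a$ and a uniformly distributed $e$, the event $|\lal a,e\ral|\le t$ has probability at most $t\sqrt d$, and there are fewer than $n^2/2$ pairs. The thresholds in \eqref{gain} are then polynomial in $n$, $d$, $\Gamma$ and $1/\ell$. We have not tried to optimize them.
\end{remark}

\section{Preliminaries: A priori estimates}\label{apriori}
In this section we collect the properties of the potentials and the energy balance. In terms of $q:=(R-r)_+/(r-1)$ we have
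\[
b=\frac{\ell^2q^3}{(1+q)^2},\qquad -b'=\ell q^2\,\frac{3+q}{1+q},\qquad b''=6q+6q^2+2q^3 .
\]
Thus $b\in C^2(1,\infty)$ and
\begin{equation}\label{barrier}
\ell q^2\le|b'|\le3\ell q^2,\qquad b\le(R-r)_+|b'|,\qquad b\ge\frac{\ell^2q}4\ \text{ if } q\ge1.
\end{equation}
For a pair in contact, $r_{ij}<2$ gives
\begin{equation}\label{mij}
m_{ij}:=1-\frac{\sigma_{ij}}6\lal x_{ij},\omega\ral\in\Big[\frac23,\frac43\Big].
\end{equation}
The function $W$ is $C^2$, attains its minimum $0$ at $z$, and is strongly convex with modulus $m_0=1$ for (C) and $m_0=\theta/\Gamma^2$ for (T). Hence
\begin{equation}\label{convex}
W\ge\frac{m_0}2\|y-z\|^2,\qquad \|\nabla_yW\|^2\ge2m_0W.
\end{equation}
We set $F_k:=\nabla_{y_k}U_\sigma$. Removing the link $k$ cuts the tree in two parts, and $F_k$ is the sum of $\nabla_{x_i}U_\sigma$ over the part containing $i_k$. Therefore
\begin{equation}\label{Fgrad}
\|F\|\le n\|\nabla_xU_\sigma\|.
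\end{equation}
The total energy and its dissipation rate are
\[
E:=\frac12\sum_i|v_i-v_c|^2+MU_\sigma(x),\qquad D(x,v):=\frac K{n}\sum_{i<j}\psi_{ij}(r_{ij})|v_i-v_j|^2 .
\]

\begin{lemma}\label{lem_energy}
Along a solution in $\Omega$, for either feedback, $v_c$ is constant. Moreover, $dE/dt=-D$ while $\sigma$ is constant, and $E$ does not increase when $\sigma$ is refreshed.
\end{lemma}
\begin{proof}
The weights are symmetric and $U_\sigma$ is translation invariant, so the forces sum to zero. Multiplying the equation for $v_i$ by $v_i-v_c$ and summing gives $dE/dt=-D$. For a pair in contact we have $\sigma_{ij}(x)\lal x_{ij},\omega\ral=|\lal x_{ij},\omega\ral|$, so $U_{\sigma(x)}(x)=\min_\sigma U_\sigma(x)$.
\end{proof}

From now on we work in the frame where $x_c=v_c=0$, translate $g$ so that it has zero average, and write $E_0:=E(0)$.

\section{Non-collisional behavior: Global regularity}\label{regularity}
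The barrier keeps the agents uniformly apart, whether or not the weights are singular.

\begin{theorem}\label{thm_ext}
For every $A\ge0$, either feedback, and every initial datum in $\Omega\times\R^{dn}$, the system \eqref{main_eq} has a unique global solution. For all $t\ge0$ and $i\ne j$,
\[
r_{ij}(t)\ge1+\frac{\ell}{1+q_0},\qquad \|y(t)-z\|^2\le\frac{2E_0}{Mm_0},\qquad\text{where } q_0:=\max\Big\{1,\frac{6E_0}{M\ell^2}\Big\}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem_energy} and \eqref{mij}, we have $\|v\|^2\le2E_0$ and $x(t)$ stays in
\[
X_0:=\Big\{x\in\Omega: x_c=0,\ W(y)+\frac23\sum_{i<j}b(r_{ij})\le\frac{E_0}M\Big\}.
\]
On $X_0$ the stated bounds follow from \eqref{barrier}, \eqref{convex} and $r-1=\ell/(1+q)$ for $r\le R$. So $X_0$ is a compact subset of $\Omega$. For fixed $\sigma$ the vector field is $C^1$, and the solution extends across every sampling interval.
\end{proof}

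Let $H$ be the maximum of the norm of $\nabla_x^2U_\sigma$ over $X_0$ and over all $\sigma$. Let $\psi_-$ be the minimum over $X_0$ of the weights of linked pairs, and $\psi_+$ the maximum over $X_0$ of all the weights. If $v_c=0$, then $n\|v\|^2=\sum_{i<j}|v_i-v_j|^2$. Summing along paths in the tree, we obtain on $X_0$
\begin{equation}\label{damp}
\nu\|v\|^2\le D(x,v)\le K\psi_+\|v\|^2,\qquad \nu:=K\psi_-/n^3 .
\end{equation}

\section{Flocking behavior}\label{flocking}
Alignment dissipates only kinetic energy. The next lemma shows that over a time window it also detects the forces.

\begin{lemma}\label{lem_window}
Suppose that $\sigma$ is constant on $[t,t+\tau)$, where $0<\tau\le1$. Then
\[
E(t)-E(t+\tau)\ge\kappa\tau^3\big(\|v(t)\|^2+M^2\|\nabla_xU_\sigma(x(t))\|^2\big),\qquad \kappa:=\frac{\nu}{16(1+K\psi_++MH)^2}.
\]
\end{lemma}
\begin{proof}
Put $I:=\int_t^{t+\tau}\|v\|^2$ and $G:=M\nabla_xU_\sigma(x(t))$. On the window, $\int\|v\|\le\sqrt I$, so $\nabla_xU_\sigma$ varies by at most $H\sqrt I$. The alignment force has norm at most $K\psi_+\|v\|$. Integrating \eqref{main_eq} therefore gives
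\[
\|v(t+s)-v(t)+sG\|\le(K\psi_++MH)\sqrt I\qquad\text{for } 0\le s\le\tau,
\]
and hence
\[
\int_0^\tau\|v(t)-sG\|^2ds\le(1+K\psi_++MH)^2I .
\]
The Gram matrix of $1$ and $s$ in $L^2(0,\tau)$ has determinant $\tau^4/12$ and trace at most $4\tau/3$. So the left-hand side is at least $\tau^3(\|v(t)\|^2+\|G\|^2)/16$. Finally, $E(t)-E(t+\tau)\ge\nu I$ by Lemma \ref{lem_energy} and \eqref{damp}.
\end{proof}

\begin{theorem}\label{thm_flock}
Under the smooth feedback, for any $A\ge0$, every solution satisfies $v(t)\to0$, and $x(t)$ converges to a critical point of $U_0$.
\end{theorem}
\begin{proof}
The energy decreases to a limit $E_\infty$. By Lemma \ref{lem_window}, $v(t)\to0$ and $\nabla U_0(x(t))\to0$. The limit points of $x(t)$ thus form a compact set of critical points on which $MU_0=E_\infty$.

The function $U_0$ is $C^1$ and semialgebraic. By the \L ojasiewicz inequality \cite[Theorem 3.1]{BDL}, each critical point $\bar x$ has a neighbourhood on which $|U_0-U_0(\bar x)|^\vartheta\le C\|\nabla U_0\|$ for some $\vartheta\in[1/2,1)$ and $C>0$. Cover the limit set by finitely many such neighbourhoods and take the largest $\vartheta$. For large integers $m$, the quantity $\Delta_m:=E(m)-E_\infty$ then satisfies
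\[
\Delta_m^{2\vartheta}\le C\big(\|v(m)\|^2+\|\nabla U_0(x(m))\|^2\big)\le C'(\Delta_m-\Delta_{m+1}).
\]
If some $\Delta_m$ vanishes, the solution is at rest from then on. Otherwise, by concavity and \eqref{damp},
\[
\Delta_m^{1-\vartheta}-\Delta_{m+1}^{1-\vartheta}\ge(1-\vartheta)\frac{\Delta_m-\Delta_{m+1}}{\Delta_m^{\vartheta}}\ge(1-\vartheta)\sqrt{\frac{\nu}{C'}}\int_m^{m+1}\|v\|\,dt .
\]
Summing over $m$ shows that the trajectory has finite length.
\end{proof}

\section{Absence of deadlocks}\label{deadlock}
This section concerns a single configuration $x\in\Omega$. For pairs in contact we set
\[
\lambda_{ij}:=\frac{m_{ij}|b'(r_{ij})|}{r_{ij}}>0,\qquad \beta_{ij}:=\frac{\sigma_{ij}}6\,b(r_{ij}),
\]
and we let both vanish for other pairs. The \emph{load} and the \emph{stress matrix} are
\[
\cL:=\sum_{i<j}\lambda_{ij}r_{ij},\qquad \Lambda_{kl}:=\sum_{i<j}\lambda_{ij}P^k_{ij}P^l_{ij}.
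\]
Differentiating $U_\sigma$, we find the force balance
\begin{equation}\label{balance}
\nabla_{y_k}W-F_k=\sum_{i<j}P^k_{ij}(\lambda_{ij}x_{ij}+\beta_{ij}\omega)=(\Lambda y)_k+\sum_{i<j}P^k_{ij}\beta_{ij}\,\omega .
\end{equation}
By \eqref{barrier}, \eqref{mij} and $R\le 2$, we also have
\begin{equation}\label{beta}
2|\beta_{ij}|\le(R-r_{ij})_+\lambda_{ij},\qquad |(\Lambda\eta)_k|\le\cL .
\end{equation}

We first show that a configuration which does not yield sideways carries a bounded load. The essential point is that the bound does not depend on $A$.

\begin{lemma}\label{lem_load}
For either design and any $A\ge0$, we have $\cL\le L$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma=0$, $F=0$, and $(\omega\cdot\nabla_{y_k})^2U_0\ge0$ for every $k$;
\item[(ii)] $\sigma=\sigma(x)$ and $\|F\|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf The lateral forces are bounded.} Let $a_k:=\lal y_k-z_k-F_k,\omega\ral$. For $\xi\in\R^n$ write $\xi'_k:=\xi_{i_k}-\xi_{j_k}$. Since $V$ depends only on $\eta$, the $\omega$-component of \eqref{balance} gives
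\begin{equation}\label{test}
\lal a,\xi'\ral=\sum_{i<j}(\xi_i-\xi_j)\big(\lambda_{ij}\lal x_{ij},\omega\ral+\beta_{ij}\big).
\end{equation}
Choose an agent $p$ in each connected component of the contact graph, and set $\xi_i:=\lal x_p-g_p,\omega\ral$ on that component. The right-hand side of \eqref{test} vanishes, so $a\perp\xi'$. Moreover, $|\xi_i-\lal x_i-g_i,\omega\ral|\le2n+\Gamma$. Therefore
\[
\|a\|\le\|a-\xi'\|\le2\sqrt n\,(2n+\Gamma)+\|F\|\le\Pi .
\]

Let $\bar q$ be the largest value of $q(r_{ij})$. We claim that $\bar q\le64\Pi^2/\ell^2$. In proving this we may assume $\bar q\ge1$, and we use $\Pi\ge4n^{3/2}$.

{\bf Case (i).} Take $\xi_i=\lal x_i,\omega\ral$ in \eqref{test}. Then $\|\xi'\|\le\|a\|+\sqrt n\,\Gamma\le2\Pi$, and so
\begin{equation}\label{virial}
\sum_{i<j}\lambda_{ij}\lal x_{ij},\omega\ral^2\le2\Pi^2 .
\end{equation}
Pick a pair at which $\bar q$ is attained, and a link $k$ on the path joining it. The second-order condition for this link is
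\[
0\le1+\sum_{i<j,\ P^k_{ij}\ne0}\Big(-\lambda_{ij}+\big(b''(r_{ij})+\lambda_{ij}\big)\frac{\lal x_{ij},\omega\ral^2}{r_{ij}^2}\Big).
\]
For pairs with $q\le1$ we have $b''\le14$. For the others, \eqref{barrier} gives $b''\le14q^3\le14\bar q\lambda_{ij}r_{ij}/\ell$. The chosen pair has $\lambda_{ij}\ge\ell\bar q^2/2$. Using \eqref{virial} and $r_{ij}>1$, we obtain
\[
\frac{\ell\bar q^2}2\le1+7n^2+2\Pi^2\Big(1+\frac{14\bar q}\ell\Big)\le\frac{31\Pi^2\bar q}\ell,
\]
which proves the claim.

{\bf Case (ii).} Order the points $x_i$ lexicographically in the basis defining $\sigma(x)$, and let $\xi_i\in\{1,\dots,n\}$ be the rank of $x_i$. For each pair in contact, $(\xi_i-\xi_j)\lal x_{ij},\omega\ral\ge0$ and $(\xi_i-\xi_j)\sigma_{ij}\ge1$. Hence \eqref{test} and \eqref{barrier} give
\[
\frac{\ell^2\bar q}{24}\le\frac16\sum_{i<j}b(r_{ij})\le\|a\|\,\|\xi'\|\le\Pi n^{3/2}\le\frac{\Pi^2}4,
\]
and the claim holds again.

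In both cases, \eqref{barrier} and \eqref{mij} yield $\cL\le2n^2\ell\bar q^2\le L$.
\end{proof}

We next show that an approximate equilibrium with bounded load has no contacts. We treat the two designs separately.

\begin{lemma}\label{lem_chain}
Consider the design {\rm(C)} under \eqref{gain}, with any $\sigma$. If $\|F\|\le\varepsilon$ and $\cL\le L$, then no pair is in contact.
\end{lemma}
\begin{proof}
{\bf The agents are ordered.} The $e$-component of \eqref{balance} is
\begin{equation}\label{axial}
\eta_k-\zeta_k-A(\zeta_k-\eta_k)_+^2=(\Lambda\eta)_k+\lal F_k,e\ral .
\end{equation}
The right-hand side is at least $-L-\varepsilon>-2L$. If $\eta_k\le0$, the left-hand side would be at most $-Ac^2\le-2L$. Thus $\eta_k>0$ for every $k$.

{\bf The springs dominate the stress.} Since $\varepsilon\le\zeta_k$, equation \eqref{axial} also gives $(\Lambda\eta)_k\le\eta_k$. On the chain, $P^k_{ij}\in\{0,1\}$ for $i<j$, so the symmetric matrix $\Lambda$ has nonnegative entries. The Schur test now applies: for any vectors $w_1,\dots,w_{n-1}\in\R^d$,
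\begin{equation}\label{schur}
\lal w,\Lambda w\ral\le\frac12\sum_{k,l}\Lambda_{kl}\Big(\frac{\eta_l}{\eta_k}|w_k|^2+\frac{\eta_k}{\eta_l}|w_l|^2\Big)=\sum_k\frac{(\Lambda\eta)_k}{\eta_k}|w_k|^2\le\|w\|^2 .
\end{equation}

{\bf Comparison with the pattern.} Take $w:=y-z$ and $w_{ij}:=x_{ij}-g_{ij}$. From $|g_{ij}|^2-r_{ij}^2=|w_{ij}|^2-2\lal w_{ij},x_{ij}\ral$ we get
\[
\sum_{i<j}\lambda_{ij}(|g_{ij}|^2-r_{ij}^2)=\lal w,\Lambda w\ral-2\lal w,\Lambda y\ral .
\]
We have $\lal w,\nabla_yW\ral\ge\|w\|^2$, so \eqref{balance} implies
\[
\lal w,\Lambda y\ral\ge\|w\|^2-\varepsilon\|w\|-\sum_{i<j}|\beta_{ij}||w_{ij}| .
\]
Together with \eqref{schur}, this gives
\[
\sum_{i<j}\Big(\lambda_{ij}(|g_{ij}|^2-r_{ij}^2)-2|\beta_{ij}||w_{ij}|\Big)\le2\varepsilon\|w\|-\|w\|^2 .
\]
Every summand is nonnegative. Indeed, for a pair in contact, \eqref{beta} gives $2|\beta_{ij}|\le\lambda_{ij}(|g_{ij}|-r_{ij})$, while $|w_{ij}|\le|g_{ij}|+r_{ij}$. Hence $\|w\|\le2\varepsilon$. It follows that $|w_{ij}|\le2\sqrt n\,\varepsilon\le\ell$, and so $r_{ij}\ge|g_{ij}|-\ell\ge R$ for all pairs.
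\end{proof}

\begin{lemma}\label{lem_tree}
The statement of Lemma \ref{lem_chain} also holds for the design {\rm(T)}.
\end{lemma}
\begin{proof}
Put $\rho:=\ell c/8$ and $L':=2\Gamma L$, so that \eqref{gain} reads $A\ge2n^3\Gamma^2L'/\rho^2$. With the increasing function $\chi(s):=\theta(s-1)-A(1-s)_+^2$, the $e$-component of \eqref{balance} becomes
\begin{equation}\label{Gk}
G_k:=\chi(s_k)+A\frac{\pa Q}{\pa s_k}=\zeta_k\big((\Lambda\eta)_k+\lal F_k,e\ral\big),\qquad\text{whence } |G_k|\le L'.
\end{equation}

{\bf Along $e$, the configuration is nearly a dilation of the pattern.} Let $s_-:=\min_ks_k$ and $S:=\max_ks_k-s_-$. Multiply \eqref{Gk} by the deviation of $s_k$ from the mean of all the $s_l$, and sum over $k$. The function $\chi$ contributes a nonnegative amount, and $Q$ is a quadratic form invariant under adding constants. Thus $2AQ\le nL'S$. Since the tree is connected,
\[
S\le\sum_i\sum_{k\ni i}|s_k-\bar s_i|\le2\sqrt{nQ}.
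\]
Therefore $S\le2n^2L'/A$, and $n\Gamma S\le\rho$. At a link where $s_k=s_-$ we have $\pa Q/\pa s_k\le0$, so $\chi(s_-)\ge-L'$. This gives $A(1-s_-)_+^2\le L'$, and $\Gamma(1-s_-)_+\le\rho$.

Write $h_{ij}:=\lal x_{ij},e\ral$, $h^*_{ij}:=\lal g_{ij},e\ral$ and $t:=\max\{1,s_-\}$. Since $h_{ij}=\sum_kP^k_{ij}\zeta_ks_k$ and $h^*_{ij}=\sum_kP^k_{ij}\zeta_k$, we conclude that for all $i\ne j$,
\begin{equation}\label{dil}
|h_{ij}-th^*_{ij}|\le2\rho,\qquad\text{and hence}\qquad h_{ij}h^*_{ij}\ge\tfrac34c^2 .
\end{equation}

{\bf The contact forces are small.} Suppose that some pair is in contact. Then \eqref{dil} gives $tc\le R+2\rho\le3$. As $S\le1$, we have $s_k-1\le t\le3/c$ for every $k$. We sum \eqref{Gk} over $k$, noting that $\sum_k\pa Q/\pa s_k=0$:
\[
\frac34c^2\sum_{i<j}\lambda_{ij}\le\sum_{i<j}\lambda_{ij}h_{ij}h^*_{ij}=\sum_k\zeta_k(\Lambda\eta)_k\le\frac{3n\theta}c+n\Gamma\varepsilon=\frac{9\ell c^2}{80n}.
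\]
So $\sum_{i<j}\lambda_{ij}\le3\ell/(20n)$. Projecting \eqref{balance} on $e^\perp$ and using \eqref{beta}, we get
\[
|\pi(y_k-z_k)|\le\varepsilon+3\sum_{i<j}\lambda_{ij}\le\frac{\ell}{2n}.
\]
Thus every $x_{ij}$ is within $\ell/2+2\rho<\ell$ of the vector $\pi g_{ij}+th^*_{ij}e$, whose norm is at least $|g_{ij}|\ge R+\ell$. This contradicts the existence of a contact.
\end{proof}

\begin{proposition}\label{prop_land}
Assume \eqref{gain}, for either design.
\begin{itemize}
\item[(i)] At every critical point of $U_0$ with $y\ne z$, the Hessian has a negative eigenvalue.
\item[(ii)] If $x\in\Omega$ and $\sigma=\sigma(x)$, then $\|F\|^2\ge\min\{2m_0U_\sigma(x),\varepsilon^2\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider a critical point of $U_0$ with nonnegative Hessian. By Lemma \ref{lem_load}(i) and Lemma \ref{lem_chain} or \ref{lem_tree}, it has no contacts. Hence $\nabla_yW=0$, and $y=z$. For (ii), suppose that $\|F\|\le\varepsilon$. Using Lemma \ref{lem_load}(ii), we see in the same way that there are no contacts. Then $U_\sigma(x)=W$ and $F=\nabla_yW$, and \eqref{convex} applies.
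\end{proof}

\begin{remark}
If one agent knows its absolute position, we may add $\frac12|x_1-g_1|^2$ to $U_0$. Since $(y,x_1)$ are coordinates, the result is a proper function on $\Omega$ whose critical points are $g$ and strict saddles. In free space this gives the essential property of a navigation function, with no separation condition on the goals beyond $g\in\Omega$.
\end{remark}

\section{Pattern formation}\label{formation}
We can now state the main results. Both hold for the designs (C) and (T), for all $K,M>0$, and for all the weights allowed in Section \ref{ps}. By Theorem \ref{thm_ext}, the solutions keep a uniform margin above the safety distance.

\begin{theorem}\label{thm_smooth}
Let $n,d\ge2$ and $g\in\Omega$, assume \eqref{gain}, and apply the smooth feedback. There is an open subset of $\Omega\times\R^{dn}$, with complement of Lebesgue measure zero, such that all solutions starting in it satisfy
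\[
x_i(t)-x_j(t)\to g_i-g_j\quad\text{and}\quad v_i(t)-v_j(t)\to0\qquad\text{for all } i,j,
\]
exponentially fast as $t\to\infty$.
\end{theorem}

\begin{remark}
The exceptional set cannot be removed. For a locally Lipschitz autonomous system, the basin of an asymptotically stable equilibrium is contractible. Our phase space modulo translations is not, because the map $x\mapsto x_{12}/r_{12}$ from $\Omega$ to the unit sphere has the continuous right inverse $a\mapsto(-2ia)_{i=1}^n$. This obstruction is well known; see \cite{KR} and \cite[Proposition 5]{RHBG}. The assumption $d\ge2$ is also necessary, since agents on a line cannot change their order.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
The averages decouple from the relative motion. By Fubini's theorem it suffices to work in $Z:=\{(x,v):x\in\Omega,\ x_c=v_c=0\}$.

{\bf The basin of the pattern.} If $E<Mm_0\ell^2/(2n)$, then \eqref{convex} gives $|x_{ij}-g_{ij}|<\ell$, so there are no contacts. On this open, forward invariant set, $\|\nabla_xU_0\|^2\ge2m_0U_0/n^2$ by \eqref{convex} and \eqref{Fgrad}. Lemma \ref{lem_window} shows that $E$ decays exponentially there. The basin of $(g,0)$ consists of the data whose solutions enter this set, so it is open and the convergence in it is exponential.

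{\bf The other equilibria.} By Theorem \ref{thm_flock}, every other solution converges to a point $p=(\bar x,0)$, where $\bar x\ne g$ is a critical point of $U_0$. The linearization at $p$ is
\[
\ddot\xi+\mathcal D\dot\xi+M\nabla^2U_0(\bar x)\xi=0,\qquad \xi_c=0,
\]
where $\mathcal D$ is the symmetric matrix of the quadratic form $D(\bar x,\cdot)$. On the space $\xi_c=0$, the symmetric matrix $s^2I+s\mathcal D+M\nabla^2U_0(\bar x)$ has a negative eigenvalue for $s=0$ by Proposition \ref{prop_land}(i), and it is positive definite for large $s$. It is therefore singular for some $s>0$, and this $s$ is an eigenvalue of the linearization.

Let $\Phi$ be the time-one map, a $C^1$ diffeomorphism of $Z$ onto an open subset. Its differential at $p$ has an eigenvalue larger than $1$. The centre-stable manifold theorem \cite[Theorem III.7]{Shub} provides an open neighbourhood $N_p$ of $p$ and an embedded $C^1$ disk $\Sigma_p$ of positive codimension, which contains every point all of whose forward iterates lie in $N_p$. Countably many of the $N_p$ cover all the undesired equilibria. The data whose solutions converge to one of these equilibria thus lie in a countable union of sets $\Phi^{-m}(\Sigma_p)$, $m\in\mathbb N$, each of measure zero.
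\end{proof}

The switched feedback removes the exceptional set, and with it the slow passages near saddles.

\begin{theorem}\label{thm_global}
Let $n,d\ge2$ and $g\in\Omega$, assume \eqref{gain}, and apply the switched feedback with any period $\tau\in(0,1]$. For every initial datum in $\Omega\times\R^{dn}$ and all $t\ge0$,
\[
\frac12\sum_i|v_i(t)-v_c|^2+\frac{Mm_0}2\|y(t)-z\|^2\le E(t)\le2E_0\exp(-\mu t),
\]
where
\[
\mu:=\kappa\tau^3\min\Big\{2,\ \frac{2Mm_0}{n^2},\ \frac{M^2\varepsilon^2}{n^2E_0}\Big\}.
\]
Suppose moreover that each nonzero $\psi_{ij}$ is one of the weights \eqref{weights}, and that $K$, $M$, $\alpha$ are fixed. Then $1/\mu$ is bounded by a polynomial in $n$, $\Gamma$, $1/\ell$, $1/c$, $1/\tau$, $A$ and $E_0$.
\end{theorem}

\begin{remark}
Choose $e$ as in Remark \ref{rmk_e} and take equality in \eqref{gain}. The time needed to come within $\delta\in(0,1/2)$ of the pattern is then at most $\log(1/\delta)$ times a polynomial in $n$, $d$, $\Gamma$, $1/\ell$, $1/\tau$, the initial diameter, the initial relative speeds, and $1/\min_{i\neq j}(r_{ij}(0)-1)$. Indeed, $E_0$ is polynomially bounded in these quantities.
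\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_global}]
We may assume $E_0>0$. At a sampling time $t=m\tau$ we have $\sigma=\sigma(x)$ and $MU_\sigma\le E_0$. Proposition \ref{prop_land}(ii) and \eqref{Fgrad} give
\[
\|\nabla_xU_\sigma\|^2\ge\frac1{n^2}\min\Big\{2m_0,\frac{M\varepsilon^2}{E_0}\Big\}\,U_\sigma .
\]
By Lemma \ref{lem_window}, $E((m+1)\tau)\le(1-\mu)E(m\tau)$. Since $E$ is nonincreasing, $\tau\le1$ and $\mu\le2\kappa\le1/8$, the decay estimate follows. The lower bound on $E$ is \eqref{convex}.

For the last assertion, note that $1/m_0$, $1/\varepsilon$ and $q_0$ are polynomially bounded. By the proof of Theorem \ref{thm_ext}, so are $r_{ij}$ and $1/(r_{ij}-1)$ on $X_0$. The explicit formulas for the weights, for $W$ and for $b$ then bound $\psi_+$, $1/\psi_-$ and $H$ polynomially, and therefore also $1/\kappa$.
\end{proof}

\section{An example of deadlock}\label{example}
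We finally show that the struts are needed, even when the chain is ordered.

\begin{proposition}\label{prop_example}
Let $n=3$, $d=2$, and consider the design {\rm(C)} with $A=0$, $e=(-1,0)$ and
\[
z_1=\Big(-1,\frac{3\sqrt3}8\Big),\qquad z_2=\Big(-1,-\frac{3\sqrt3}8\Big).
\]
If $\ell$ is small enough, then for all $K,M>0$, all admissible weights, and either feedback, there is a nonempty open set of initial data whose solutions stay away from the pattern.
\end{proposition}
\begin{proof}
The pattern is in $\Omega$, since $|z_1|=|z_2|=\sqrt{91}/8$ and $|z_1+z_2|=2$. Here $W=\frac12\|y-z\|^2$. Consider the unit equilateral triangle
\[
y_1^\circ=\Big(\frac12,\frac{\sqrt3}2\Big),\qquad y_2^\circ=\Big(\frac12,-\frac{\sqrt3}2\Big).
\]
Near $y^\circ$ we use as coordinates the three side lengths and the angle $\varphi$ between $x_{13}$ and $(1,0)$. We have
\[
y_k^\circ-z_k=\frac14y_k^\circ+\frac{11}8(y_1^\circ+y_2^\circ),\qquad k=1,2,
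\]
which says that $\nabla W=\frac14\nabla r_{12}+\frac14\nabla r_{23}+\frac{11}8\nabla r_{13}$ at $y^\circ$. Rotating $y^\circ$ by $\varphi$ increases $W$ by
\[
(1-\cos\varphi)\sum_k\lal y_k^\circ,z_k\ral=\frac{1-\cos\varphi}8,
\]
because the terms in $\sin\varphi$ cancel by symmetry. Hence, on a small compact neighbourhood $N$ of $y^\circ$ in $\{r_{12},r_{23},r_{13}\ge1\}$, with $z\notin N$,
\[
W\ge W(y^\circ)+\frac18\sum_{i<j}(r_{ij}-1)+\frac{1-\cos\varphi}8 .
\]
In particular, $W\ge W(y^\circ)+\delta$ on the relative boundary of $N$, for some $\delta>0$ independent of $\ell$.

For small $\ell$, the configuration $(1+2\ell)y^\circ$ is interior to $N$, has no contacts, and satisfies $W<W(y^\circ)+\delta$. All nearby data with small relative velocities have $E_0<M(W(y^\circ)+\delta)$. Since $MW\le E\le E_0$, their solutions never leave $N$.
\end{proof}

\begin{remark}
The proof uses only the energy inequality and $r_{ij}\ge1$. It therefore applies as well when the barrier is dropped and the safety distance is enforced by a singular weight $(r-1)^{-\alpha}$, as suggested in \cite{CKPP}. The trapping inequality is strict, so it also persists for the nonlinear spring weight $(1+r)^{-\beta}$ of \cite{CKPP} when $\beta>0$ is small.
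\end{remark}

\section*{Conclusions and future work}
One-sided springs along a fixed direction turn a chain of $n-1$ links into a deadlock-free formation controller for agents of positive size. The pattern may be arbitrarily dense, convergence is almost global with a smooth law, and it is global and polynomially fast with a switched one. The results concern free space, and they assume a common orientation, links of unlimited range and, for the switched law, a common clock. The sufficient gains are polynomial but very large, and it would be useful to know their true order in $n$. Other natural questions are the treatment of obstacles and of prescribed actuator bounds, and whether the scalar message in the design (T) can be dispensed with.

\end{document}
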